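\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal T}
\newcommand{\stopper}{\hfill$\lhd$}
\newcommand{\seeapp}{\emph{(Proved in the Appendix.)}}

\title{Breadth-First Search Does Not Make\\
Connection Graph Resolution Strongly Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present two non-termination results for Kowalski's connection graph proof
procedure. Fair selection of links is known not to guarantee a refutation. We
show that breadth-first search does not guarantee one either. The first result
concerns derivations that always work off the oldest clause. The second concerns
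level saturation. Both hold in propositional logic, and both hold even if no
tautology is ever deleted. They rest on one construction: an unsatisfiable set
of $32$ clauses over six atoms, with a selection function under which resolution
cannot produce the empty clause although only one of the two premises has to use
its selected literal. It follows that no rule for scheduling clauses can, on its
own, make the procedure strongly complete.
\end{abstract}

\section{Introduction}

In ordinary resolution, every fair search refutes every unsatisfiable clause
set. The \emph{connection graph} procedure of Kowalski~\cite{K75} puts this
guarantee at risk in exchange for a smaller search space. It records the possible
inferences as \emph{links}, removes a link once it has been used, and deletes a
clause as soon as one of its literals has no link left. The other links of that
clause then vanish without having been used. Under which control the procedure
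still reaches the empty clause is the \emph{strong completeness} problem.
Eisinger~\cite{E86,E91} showed that it is not enough for every link to disappear
eventually. Siekmann and Wrightson~\cite{SW02} survey twenty-five years of
partial results and pose strong completeness as an open research problem.

We settle this problem, in the negative, for two forms of breadth-first search.
In the first, the oldest clause is removed by resolving all links at one of its
literals. In the second, \emph{level saturation}, no link is resolved while a
link of an earlier generation is present. We know of no published answer for
either.

The counterexamples have three properties: (a) they respect the age of clauses
or links; (b) they do not depend on the deletion of tautologies; (c) they come
from a static invariant. We comment on each.

(a) Fairness allows a derivation to work on young links for a long time while
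old ones wait. One might hope that this freedom is what causes non-termination,
and that breadth-first search removes the cause. Our results show that it does
not.

(b) Deleting tautologies from a clause graph is delicate, and without a side
condition it destroys completeness~\cite{S82}. It is therefore the other obvious
suspect. Our derivations need only the deletion of pure clauses, which is the
heart of the procedure. Tautologies may be kept, may be resolved with themselves,
or may be deleted under the usual side condition.

(c) When tautologies are kept, the graphs can grow, and we cannot rely on finding
a cycle of graphs. We use instead a family of non-empty clauses that the
derivation cannot leave. We call it a \emph{trap}.

The main contribution is the construction of a trap. Every clause in it has one
selected literal, and the trap is closed under resolving that literal against
\emph{any} literal of any other member. Hence a clause can always be removed at
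its selected literal, whatever else the graph contains. This gives the result for
the oldest clause directly.

Level saturation is harder, because it forbids the use of links that were
created in the current generation, and such links can keep an old clause alive.
We add \emph{clock} literals, which allow a clause to be replaced by a copy of
itself a bounded number of times. Merging restores the clock literals as fast as
they are used up.

Section~\ref{prelims} fixes the procedure and the two search disciplines.
Section~\ref{conditions} gives the conditions that we use to prove
non-termination and constructs the trap. Sections~\ref{oldest} and~\ref{levels}
contain the two results. Section~\ref{binary} shows that binary clauses could not
have been used. We discuss earlier work in Sec.~\ref{related}, and what remains
open in Sec.~\ref{discussion}.

\section{Basic Concepts and Notation}\label{prelims}

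\subsection{Standard Notions}

A \textbf{literal} is a propositional atom or its negation, and $\bar\ell$ is the
complement of the literal $\ell$. A \textbf{clause} is a finite set of literals,
written as a disjunction. Thus repeated literals are always merged. A clause is a
\textbf{tautology} if it contains a complementary pair. If $\ell\in C$ and
$\bar\ell\in D$, the \textbf{resolvent of $C$ and $D$ upon $\ell$} is
\[
(C\setminus\{\ell\})\cup(D\setminus\{\bar\ell\}).
\]
An \textbf{assignment} $x$ maps atoms to $\{0,1\}$. It \textbf{falsifies} a
clause if it makes all its literals false. We write $x^k$ for the assignment that
differs from $x$ exactly on the atom~$k$.

\subsection{Clause Graphs}

A \textbf{clause graph} consists of finitely many \textbf{nodes}, each carrying a
clause, and a set of links. Different nodes may carry the same clause. We use the
same letter for a node and its clause. An \textbf{occurrence} is a pair
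$(C,\ell)$, where $C$ is a node and $\ell\in C$. A \textbf{link} is an unordered
pair of occurrences of complementary literals. It is \textbf{internal} if both
lie in the same node. The \textbf{initial graph} of a finite clause set has one
node for each clause, and all possible links.

\begin{defi}[resolution step]\label{step}
To \textbf{resolve} a link $\lambda=\{(C,\ell),(D,\bar\ell)\}$, where $C=D$ is
allowed, proceed as follows.
\begin{enumerate}
\item Add a node $R$ carrying the resolvent of $C$ and $D$ upon $\ell$. The
\textbf{parents} of $(R,m)$ are $(C,m)$, if $m\in C\setminus\{\ell\}$, and
$(D,m)$, if $m\in D\setminus\{\bar\ell\}$.
\item Link $(R,m)$ to every occurrence to which one of its parents is linked.
Link two occurrences in $R$ if they have linked parents.
\item Remove $\lambda$.\stopper
\end{enumerate}
\end{defi}

\noindent
Note that every link created by a step has an occurrence in the new node.

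A node is \textbf{pure} if one of its occurrences has no link. A node $T$ is a
\textbf{bridged tautology} if it contains literals $m$ and $\bar m$ such that
every occurrence outside $T$ linked to $(T,m)$ is linked to every occurrence
outside $T$ linked to $(T,\bar m)$. To \textbf{delete} a node is to remove it
with all its links.

\begin{example}\label{small-ex}
Take the initial graph of $p\vee q$, $p\vee\neg q$, $\neg p\vee q$ and
$\neg p\vee\neg q$. The occurrence of $p$ in the first clause has two links.
Resolving them adds the nodes $q$ and $q\vee\neg q$. Now $p\vee q$ is pure. When
it is deleted, the links at its literal $q$ disappear, although none of them has
been resolved.\stopper
\end{example}

\subsection{Breadth-First Derivations}

A \textbf{derivation} for a clause set is a finite or infinite sequence of
resolution steps starting from its initial graph. Pure nodes are deleted as soon
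as they are present. Bridged tautologies may be deleted between any two steps. A
\textbf{tautology policy} is any rule that decides which of them are. In
particular, the policy may be to keep them all. A derivation is \textbf{fair} if
every link of every graph in it is absent from some later graph.

\begin{defi}[oldest-first]\label{serve}
To \textbf{serve} a node $C$ at a literal $\ell\in C$ is to resolve links at
$(C,\ell)$ until $C$ has been deleted, starting with the internal link at
$(C,\ell)$ if there is one. A derivation is \textbf{oldest-first} if it is a
sequence of services, each of the oldest node present. The initial nodes are
given some fixed order of age.\stopper
\end{defi}

\begin{defi}[level-saturating]\label{level}
Initial nodes have \textbf{level} $0$. The level of a link is the larger of the
levels of its nodes. Resolving a link of level $n$ creates a node of level $n+1$.
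A derivation is \textbf{level-saturating} if each step resolves a link of the
least level present.\stopper
\end{defi}

\noindent
Both disciplines leave a choice: the first of the literal, and the second of the
order within a level. A discipline is \textbf{strongly complete} if, for every
unsatisfiable clause set and however these choices are made, the empty clause is
reached after finitely many steps.

\section{Conditions for Non-Termination}\label{conditions}

To obtain an infinite derivation we must exclude two ways of stopping. The graph
must not run out of links, and the empty clause must not appear. We use one
persistent condition for each.

\subsection{Spanning Graphs}

The following notion and its persistence go back to Bibel~\cite{B81}. We include
a proof because the conventions for clause graphs vary.

\begin{defi}[spanning]
A \textbf{path} in a clause graph is a set containing exactly one occurrence from
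each node. The graph is \textbf{spanning} if every path contains both occurrences
of some link.\stopper
\end{defi}

\begin{lemma}\label{spanning}
The initial graph of an unsatisfiable clause set is spanning. Resolving a link,
deleting a pure node and deleting a bridged tautology each turn a spanning graph
into a spanning graph. \seeapp
\end{lemma}

\noindent
A graph without the empty clause has at least one path, so we obtain the
following corollary.

\begin{coro}\label{continue}
In a derivation for an unsatisfiable clause set, every graph contains the empty
clause or a link.
\end{coro}

\subsection{Traps}

\begin{defi}[trap]\label{trap}
Let $A$ be a finite set of atoms. A \textbf{trap} is an unsatisfiable set $\T$ of
non-empty clauses over $A$, with one \textbf{selected} literal in each member,
such that:
\begin{enumerate}
\item\label{up} $\T$ contains all tautologies over $A$, and every clause over $A$
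that is a superset of a member;
\item\label{closed} if $C,D\in\T$, $\ell$ is selected in $C$, and
$\bar\ell\in D$, then the resolvent of $C$ and $D$ upon $\ell$ is in $\T$.\stopper
\end{enumerate}
\end{defi}

\noindent
Note that $\bar\ell$ need not be selected in $D$. When one premise is a
tautology, selection is irrelevant altogether.

\begin{lemma}\label{taut}
Suppose $\T$ satisfies Def.~\ref{trap}\,(\ref{up}). If $C,D\in\T$ and one of them
is a tautology, then every resolvent of $C$ and $D$ is in $\T$.
\end{lemma}

\begin{proof}
By symmetry, let $C$ be a tautology. Let $R$ be the resolvent upon $\ell\in C$.
If $C$ has a complementary pair that does not contain $\ell$, then $R$ is a
tautology. Otherwise $\bar\ell\in C$, so $\bar\ell\in R$ and hence
$R\supseteq D$.
\end{proof}

\subsection{A Trap on Six Atoms}\label{six}

We divide six atoms into the blocks $B_0=\{a_0,a_1\}$, $B_1=\{b_0,b_1\}$ and
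$B_2=\{c_0,c_1\}$. Indices $s,t$ are read modulo $3$. For an assignment $x$,
define one atom in each block by
\[
d_0(x)=a_{\,x(b_0)\oplus x(b_1)},\qquad
d_1(x)=b_{\,x(c_0)\oplus x(c_1)},\qquad
d_2(x)=c_{\,x(a_0)\oplus x(a_1)},
\]
where $\oplus$ is addition modulo $2$. Thus $d_t(x)\in B_t$, and for every atom
$k$,
\begin{equation}\label{flip}
d_t(x^k)\neq d_t(x)\quad\text{if and only if}\quad k\in B_{t+1}.
\end{equation}
Let $F(x)$ be the clause of the six literals that are false under $x$. Let
$C_t(x)$ be $F(x)$ without its literal on the atom $d_t(x)$, and put
\[
M_t=\{\,C_t(x)\mid x \text{ an assignment}\,\}.
\]
The clause $C_t(x)$ is falsified by exactly two assignments, $x$ and
$y=x^{d_t(x)}$. They differ only in $B_t$, so by~(\ref{flip}) we have
$d_t(y)=d_t(x)$ and $d_{t+1}(y)=d_{t+1}(x)$. Hence:
\begin{itemize}
\item if $C\in M_t$, then $C=C_t(x)$ for \emph{every} $x$ that falsifies $C$;
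\item $M_t$ has $32$ clauses and is unsatisfiable;
\item the atom $d_{t+1}(x)$ is determined by the clause $C_t(x)$.
\end{itemize}
The sets $M_0,M_1,M_2$ are disjoint, since the block of the missing atom
determines~$t$. Figure~\ref{m0-fig} lists $M_0$.

\begin{figure}[t]
\hrule\medskip
\[
\begin{array}{l@{\qquad\qquad}l}
\pm a_1\vee\phantom{\neg}b_0\vee\phantom{\neg}b_1\vee\pm c_0\vee\pm c_1 &
\pm a_0\vee\phantom{\neg}b_0\vee\neg b_1\vee\pm c_0\vee\pm c_1\\
\pm a_1\vee\neg b_0\vee\neg b_1\vee\pm c_0\vee\pm c_1 &
\pm a_0\vee\neg b_0\vee\phantom{\neg}b_1\vee\pm c_0\vee\pm c_1
\end{array}
\]
The signs $\pm$ are chosen independently. The literal on $b_0$ is selected if the
two $c$-literals have the same sign, and the literal on $b_1$ otherwise. Renaming
$a\mapsto b\mapsto c\mapsto a$ once gives $M_1$, and twice gives $M_2$.
\caption{The clause set $M_0$ and its selected literals}\label{m0-fig}
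\medskip\hrule
\end{figure}

From now on, $\T$ consists of the following clauses over the six atoms:
\begin{itemize}
\item the clauses $C_t(x)$, in which the literal on $d_{t+1}(x)$ is selected;
\item the clauses $F(x)$, in which the literal on $d_0(x)$ is selected;
\item all tautologies, each with some fixed selected literal.
\end{itemize}

\begin{example}\label{cycle-ex}
Selected literals are underlined. In each line, the first two clauses resolve to
the third.
\[
\begin{array}{l@{\quad}l@{\quad}l}
a_1\,\underline{b_0}\,b_1\,c_0\,c_1 &
a_0\,\underline{\neg b_0}\,b_1\,c_0\,c_1 &
a_0\,a_1\,b_1\,\underline{c_0}\,c_1\\[2pt]
a_0\,a_1\,b_1\,\underline{c_0}\,c_1 &
a_0\,a_1\,b_0\,\underline{\neg c_0}\,c_1 &
\underline{a_0}\,a_1\,b_0\,b_1\,c_1\\[2pt]
\underline{a_0}\,a_1\,b_0\,b_1\,c_1 &
\underline{\neg a_0}\,a_1\,b_0\,b_1\,c_0 &
a_1\,\underline{b_0}\,b_1\,c_0\,c_1
\end{array}
\]
(The signs $\vee$ are omitted.) Each step removes one atom, but the second
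premise supplies the atom that the first premise lacks. After three steps we are
back at the first clause.

Resolving that clause upon the unselected literal $c_0$ with
$a_1\vee b_0\vee b_1\vee\neg c_0\vee c_1\in M_0$ would give
$a_1\vee b_0\vee b_1\vee c_1$, which is not in $\T$. Our derivations must delete
links of this kind before their turn comes.\stopper
\end{example}

\begin{lemma}\label{is-trap}
$\T$ is a trap.
\end{lemma}

\begin{proof}
$\T$ is unsatisfiable because it contains $M_0$, and its members are non-empty. A
proper superset of a member is a tautology or has the form $F(x)$. Thus
Def.~\ref{trap}\,(\ref{up}) holds.

Let $C,D\in\T$, let $\ell$ be selected in $C$, and let $\bar\ell\in D$. Let $k$
be the atom of $\ell$, and $R$ the resolvent upon $\ell$. By Lemma~\ref{taut} and
the definition of $\T$, we may assume that none of $C$, $D$, $R$ is a tautology.
Then $k$ does not occur in $R$, so some assignment $x$ falsifies both $R$ and
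$\ell$. It follows that $x$ falsifies $C$ and $x^k$ falsifies $D$.

If $C=F(x)$, then $k=d_0(x)$, and $R$ contains all atoms except $k$. Hence
$R=C_0(x)$.

Otherwise $C=C_t(x)$ for some $t$, and $k=d_{t+1}(x)$. The only atom missing from
$C$ is $d_t(x)$. We show that it occurs in $D$. This is clear if $D=F(x^k)$. If
$D=C_s(x^k)$, the only atom missing from $D$ is $d_s(x^k)$. For $s\neq t$ this
atom is in a different block from $d_t(x)$. For $s=t$ it differs from $d_t(x)$
by~(\ref{flip}), since $k\in B_{t+1}$. Thus $R$ contains all atoms except $k$,
and $x$ falsifies it. Hence $R=C_{t+1}(x)$.
\end{proof}

\noindent
The lemma already says something about resolution without graphs.

\begin{coro}\label{one-sided}
There is a selection function for which resolution is incomplete, even though a
step is allowed whenever \emph{one} premise uses its selected literal, and no
clause is ever deleted.
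\end{coro}

\section{Non-Termination and the Oldest Clause}\label{oldest}

We first check that a service is finite. This is not quite obvious, since a
resolvent inherits links that may lead back to the node being served.

\begin{lemma}\label{serve-finite}
Serving a node $C$ at a literal $\ell$ takes finitely many steps.
\end{lemma}

\begin{proof}
After at most one step, $(C,\ell)$ has no internal link, and it never acquires
one. Suppose we then resolve a link $\{(C,\ell),(D,\bar\ell)\}$, with resolvent
$R$. A new link at $(C,\ell)$ would have to lead to $(R,\bar\ell)$. The only
possible parent of that occurrence is $(C,\bar\ell)$, which is not linked to
$(C,\ell)$. So each step reduces the number of links at $(C,\ell)$, and deletions
do not increase it. When it reaches zero, $C$ is pure.
\end{proof}

\noindent
The following theorem says that if every node is served at its selected literal,
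the order of service makes no difference.

\begin{theorem}\label{oldest-thm}
Fix any tautology policy. Starting from the initial graph of $M_0$, repeatedly
choose a node, by any rule, and serve it at its selected literal. The resulting
derivation is infinite and never contains the empty clause. If the oldest node is
chosen each time, the derivation is oldest-first and fair.
\end{theorem}

\begin{proof}
The initial clauses are in $\T$. Every link that is resolved contains a selected
occurrence. By Lemma~\ref{is-trap} and induction, all clauses in the derivation
are in $\T$, and hence non-empty.

By Cor.~\ref{continue}, there is always a node to serve. Each service takes at
least one step, since no pure node is present when it begins, and finitely many
by Lemma~\ref{serve-finite}. Thus the derivation is infinite.

Suppose the oldest node is chosen each time. Only finitely many nodes are older
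than a given one, so every node is eventually deleted, and every link with it.
\end{proof}

\begin{coro}\label{schedule}
Oldest-first search is not strongly complete, whether or not tautologies are
deleted. The same holds for every discipline that prescribes which node is to be
served but not at which literal.
\end{coro}

\noindent
This includes, for instance, serving the shortest clause first, or alternating
between the shortest and the oldest.

\section{Non-Termination and Level Saturation}\label{levels}

The derivation of Thm.~\ref{oldest-thm} need not be level-saturating. While one
node is served, the resolvents can inherit links to the selected occurrences of
other old nodes. Such a link belongs to the next level. As long as it cannot be
resolved, its old node is not pure, and level saturation would oblige us to
resolve the unselected links of that node. We therefore need a second way of
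removing a node.

\subsection{Clock Literals}

Let $\ell_0,\dots,\ell_{11}$ be the twelve literals on the six atoms of
Subsec.~\ref{six}. Take twelve new atoms $z_0,\dots,z_{11}$, which we call
\textbf{clock literals}, and put
\[
S=\{\,C\vee z_0\vee\dots\vee z_{11}\mid C\in M_0\,\}\ \cup\
\{\neg z_0,\dots,\neg z_{11}\}.
\]
This set of $44$ clauses is unsatisfiable.

The initial nodes carrying $\neg z_0,\dots,\neg z_{11}$ are the \textbf{stop
nodes}. A \textbf{main node} carries the union of a clause of $\T$, its
\textbf{core}, and a set of clock literals. Its selected literal is that of its
core. It is \textbf{wound} if it contains all twelve clock literals.

Suppose all nodes are stop nodes or main nodes, and none is pure. Then an
occurrence of $z_i$ in a main node $X$ has exactly one link, which leads to a
stop node. Resolving that link makes $X$ pure. The resolvent has the same core as
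$X$ and one clock literal fewer. We call it a \textbf{copy} of $X$. It inherits
the other links of $X$, but these now belong to the next level.

\begin{defi}[safe link]
A link on one of the six atoms is \textbf{safe} if one of its occurrences is
selected or lies in a node whose core is a tautology.\stopper
\end{defi}

\noindent
By Lemmas~\ref{taut} and~\ref{is-trap}, resolving a safe link between main nodes
gives a main node. This node has the clock literals of both premises. In
particular, it is wound if one of the premises is.

\subsection{Rounds}

The derivation is divided into rounds, one for each level. During a round, a node
is \textbf{old} if it was present at the start of the round. A link is old if
both its occurrences are in old nodes.

\begin{defi}[round]\label{round}
\textbf{Round $n$} consists of the following phases, where $i=n\bmod 12$.
\begin{enumerate}
\item Serve at $\ell_i$ each old main node whose core is not a tautology and
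whose selected literal is $\ell_i$.
\item Resolve all remaining old links that are safe.
\item For each remaining old main node that contains a clock literal, resolve the
link at one of its clock literals.
\end{enumerate}
Nodes and links that have meanwhile been deleted are skipped.\stopper
\end{defi}

\noindent
Two things could go wrong. A sequence of copies could use up its clock literals.
Phase~1 prevents this for cores that are not tautologies, by ending each such
sequence within twelve rounds. The resolvents of phases~1 and~2 could also lose
clock literals over time. Phase~2 prevents this, because it leaves no safe link
for two copies to inherit between them. The next definition makes both points
precise.

\begin{defi}[$n$-ready]\label{ready}
A clause graph is \textbf{$n$-ready} if every node is a stop node or a main node,
no node is pure, and:
\begin{enumerate}
\item\label{r1} every node has level at most $n$, and every link has level $n$;
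\item\label{r2} every safe link has an occurrence in a wound node;
\item\label{r3} a main node whose core is not a tautology and whose selected
literal is $\ell_j$ lacks at most $(n-1-j)\bmod 12$ clock literals.\stopper
\end{enumerate}
\end{defi}

\noindent
Here remainders are taken in $\{0,\dots,11\}$. So by (\ref{r3}), a main node
without clock literals has a tautology as its core.

\begin{lemma}\label{round-lemma}
Under any tautology policy, round $n$ applied to an $n$-ready graph takes finitely
many steps, resolves only links of level $n$, creates only main nodes, and ends
with an $(n+1)$-ready graph. \seeapp
\end{lemma}

\begin{theorem}\label{level-thm}
Under any tautology policy, there is an infinite, fair, level-saturating
derivation for the unsatisfiable set $S$ that never contains the empty clause.
Thus level saturation is not strongly complete.
\end{theorem}

\begin{proof}
The initial graph of $S$ has no pure node, since each of the twelve literals
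$\ell_j$ occurs in $M_0$. All its main nodes are wound, so it is $0$-ready.
Perform rounds $0,1,2,\dots$ in turn, as Lemma~\ref{round-lemma} allows. Only
stop nodes and main nodes occur, and their clauses are non-empty.

During round $n$, all links have level $n$ or $n+1$, and only links of level $n$
are resolved. Hence the derivation is level-saturating. No link of level $n$
survives round $n$, so it is fair. By Cor.~\ref{continue}, each round starts with
at least one link. Since that link is gone at the end of the round, each round
contains a step, and the derivation is infinite.
\end{proof}

\section{Traps and Binary Clauses}\label{binary}

The clauses of $M_0$ have five literals. Small examples of incompleteness are
usually built from binary clauses, so one may ask whether these would do here.
The following proposition shows that they would not, for any number of atoms and
any selection function.

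\begin{propo}\label{binary-prop}
In every trap, the clauses with at most two literals form a satisfiable set.
\seeapp
\end{propo}

\noindent
This is a statement about traps. It does not say that every fair derivation for
binary clauses terminates, since a derivation may vary its choice of literal over
time.

\section{Related Work}\label{related}

The procedure is due to \textbf{Kowalski}~\cite{K75}. Removing a clause by
resolving all links at one literal is its characteristic move. It can be seen as
performing the elimination of an atom, in the sense of \textbf{Davis} and
\textbf{Putnam}~\cite{DP60}, one clause at a time. In our example this
elimination is never finished, because different clauses choose different atoms
of the same block.

\textbf{Bibel}~\cite{B81} analyses the propositional procedure by means of paths
and spanning sets of links. Lemma~\ref{spanning} and the side condition for
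deleting tautologies are taken from this line of work, and we claim no novelty for
them.

\textbf{Smolka}~\cite{S82} proves that exhaustive search terminates with the empty
clause for unit-refutable clause sets. He also shows that unrestricted deletion of
tautologies destroys completeness in general. Our derivations fail for a different
reason: by Lemma~\ref{spanning}, all their graphs are spanning.

The closest work is that of \textbf{Eisinger}~\cite{E86,E91}. He proves that the
calculus is refutation complete and refutation confluent, and he gives a cyclic
derivation showing that fairness does not ensure a refutation. That the procedure
can fail under fair control is thus his result. Ours is that it still fails under
the stronger disciplines of Defs.~\ref{serve} and~\ref{level}, and with all
tautologies kept.

\textbf{Bibel} and \textbf{Eder}~\cite{BE97} published a strong completeness
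theorem for the propositional case, to which \textbf{Siekmann} and
\textbf{Wrightson}~\cite{SW01} gave a counterexample. The history of the problem
is told in~\cite{SW02}.

\textbf{H\"ahnle}, \textbf{Murray} and \textbf{Rosenthal}~\cite{HMR01} relate the
procedure to ordered resolution and prove strong completeness of an ordered
variant. There the ordering restricts the choice of literal.
Corollary~\ref{schedule} shows that some restriction of this choice is needed.

Selection functions for ordinary resolution are treated by \textbf{Bachmair} and
\textbf{Ganzinger}~\cite{BG01}. It is well known that arbitrary selection is
incomplete when \emph{both} premises must use a selected literal; see
\textbf{Hoder} et al.~\cite{HRSV16} for an example. That does not help here, since
a node becomes pure only when its literal has been resolved against all linked
partners, selected or not. We have not found the one-sided statement of
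Cor.~\ref{one-sided} in the literature.

\section{Discussion and Future Work}\label{discussion}

We have shown that connection graph resolution is not strongly complete under
oldest-first search or under level saturation. In both cases the clause set is
propositional, so the results apply to the first-order procedure as well. In both
cases they are independent of the treatment of tautologies. Neither breadth-first
search, nor keeping tautologies, nor the two together, repairs the procedure.

The trap explains why. A clause can be removed at a literal where every partner
supplies the atom that the clause lacks. The links that would give a shorter
clause are then deleted with it. Their descendants are new links, so no rule
about the age of clauses or the level of links is violated.

We have not found a necessary and sufficient condition for strong completeness,
and one breadth-first discipline remains open. It keeps the links in a queue
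ordered by the exact step at which they were created. This is a special case of
level saturation, but it does not allow the order within a level that
Def.~\ref{round} uses. We do not know whether it is strongly complete. It would
also be interesting to know the least number of atoms in a trap, and whether an
unsatisfiable set of clauses with three literals can lie in one.

\appendix
\section{Proofs}

\noindent\textbf{Lemma~\ref{spanning}}
\emph{The initial graph of an unsatisfiable clause set is spanning. Resolving a
link, deleting a pure node and deleting a bridged tautology each turn a spanning
graph into a spanning graph.}

\begin{proof}
A path of the initial graph that contains no link contains no complementary
literals. Making its literals true would satisfy the clause set. This proves the
first claim.

For the second, let $G$ be spanning, let $G'$ be obtained from it by one of the
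three operations, and suppose that $\pi$ is a path of $G'$ containing no link of
$G'$.

\medskip\noindent\textbf{Case 1:} The link $\lambda=\{(C,\ell),(D,\bar\ell)\}$ is
resolved, with resolvent $R$. Let $(R,m)$ be the occurrence of $\pi$ in $R$, and
let $\pi_0=\pi\setminus\{(R,m)\}$. This is a path of $G$, so it contains a link of
$G$, and the only such link is $\lambda$. In particular $C\neq D$. By symmetry,
assume that $(C,m)$ is a parent of $(R,m)$, so that $m\neq\ell$. Replacing
$(C,\ell)$ by $(C,m)$ in $\pi_0$ gives another path of $G$. It contains a link,
which is not $\lambda$ and therefore joins $(C,m)$ to some $o\in\pi_0$. Then
$(R,m)$ is linked to $o$ in $G'$, a contradiction.

\medskip\noindent\textbf{Case 2:} A pure node is deleted. Adding its unlinked
occurrence to $\pi$ gives a path of $G$ without a link, a contradiction.

\medskip\noindent\textbf{Case 3:} A bridged tautology $T$ is deleted, with
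literals $m$ and $\bar m$ as in the definition. Both $\pi\cup\{(T,m)\}$ and
$\pi\cup\{(T,\bar m)\}$ are paths of $G$. Hence $(T,m)$ is linked to some
$o\in\pi$, and $(T,\bar m)$ to some $o'\in\pi$. Then $o$ is linked to $o'$, a
contradiction.
\end{proof}

\noindent\textbf{Lemma~\ref{round-lemma}}
\emph{Under any tautology policy, round $n$ applied to an $n$-ready graph takes
finitely many steps, resolves only links of level $n$, creates only main nodes,
and ends with an $(n+1)$-ready graph.}

\begin{proof}
Let $i=n\bmod 12$. No step creates a link between old nodes. So the old links are
among those present at the start, and by Def.~\ref{ready}\,(\ref{r1}) they have
level $n$.

\medskip\noindent\textbf{Part 1} (only old links are resolved). This holds by
definition in phase~2.

In phase~1, each step resolves a link $\{(C,\ell_i),(D,\bar\ell_i)\}$ where the
core of $C$ is not a tautology. Then $\bar\ell_i\notin C$, so the resolvent does
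not contain $\bar\ell_i$. Hence no old occurrence of $\ell_i$ acquires a link
during phase~1, and all links resolved in this phase are old.

In phase~3, each link resolved joins an old main node to a stop node, and stop
nodes are old.

Since there are finitely many old links and each step removes one, the round is
finite. It resolves only links of level $n$, and every node it creates has level
$n+1$.

\medskip\noindent\textbf{Part 2} (the new nodes). The links resolved in phases~1
and~2 are old and safe. By Def.~\ref{ready}\,(\ref{r2}), each has an occurrence in
a wound node. Thus these phases create wound main nodes. Phase~3 creates copies,
which are main nodes. No pure node is present at the end, since pure nodes are
deleted at once.

\medskip\noindent\textbf{Part 3} (condition~\ref{r1}). Every old main node with a
clock literal is deleted in phase~3 at the latest. By
Def.~\ref{ready}\,(\ref{r3}), an old main node that survives the round therefore
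has a tautology as its core, and no clock literal. All links at such a node are
safe, so none of its old links survives phase~2. There are no links between stop
nodes. Hence no old link survives the round. Every remaining link has an
occurrence in a new node, and so has level $n+1$.

\medskip\noindent\textbf{Part 4} (condition~\ref{r2}). Suppose that at the end of
the round there is a safe link $\lambda$ with no occurrence in a wound node. By
Part~2, each node of $\lambda$ is old or a copy. Define the \emph{original} of a
copy to be the old node from which it was made, and let an old node be its own
original.

An occurrence in a copy has one parent, the occurrence of the same literal in its
original. So by induction on the steps of phase~3, the same two literals were
linked in the originals at the end of phase~2. A node and its original have the
same core, and hence the same selected literal. Therefore that old link was safe.
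This is impossible, since phase~2 leaves no safe old link.

\medskip\noindent\textbf{Part 5} (condition~\ref{r3}). Let $X$ be a main node at
the end of the round whose core is not a tautology, and let $\ell_j$ be its
selected literal. By Part~3, $X$ is new. If it is wound, there is nothing to
show. Otherwise it is a copy of an old node that survived phase~1, so $j\neq i$.
Then $(n-1-j)\bmod 12\neq 11$, and hence
\[
(n-j)\bmod 12\;=\;\bigl((n-1-j)\bmod 12\bigr)+1 .
\]
The original lacks at most $(n-1-j)\bmod 12$ clock literals, and $X$ lacks one
more. This is the bound required for $n+1$.

\medskip
Deletions made by the tautology policy only remove nodes and links, so they affect
none of these arguments.
\end{proof}

\noindent\textbf{Proposition~\ref{binary-prop}}
\emph{In every trap, the clauses with at most two literals form a satisfiable
set.}

\begin{proof}
Let $N$ be the set of those clauses that are not tautologies. Call a resolvent
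\emph{admissible} if it is not a tautology and is formed upon a literal selected
in one of the premises. Every admissible resolvent of members of $N$ is in $N$.

Let $U$ be the set of literals that form unit clauses in $N$. The literal of a
unit clause is selected. Hence $U$ contains no complementary pair, and if
$u\in U$ and $\{\bar u,v\}\in N$, then $v\in U$. So making $U$ true satisfies
every clause of $N$ that mentions an atom of $U$. Let $N'$ be the set of the other
clauses. All of them have two literals, and $N'$ is closed under admissible
resolvents. In particular, no admissible resolvent of members of $N'$ is a unit
clause. It remains to show that $N'$ is satisfiable.

Consider the directed graph on literals that has an arc $u\to v$ whenever
$\{\bar u,v\}\in N'$. If $N'$ is unsatisfiable, there is a literal $u$ with walks
from $u$ to $\bar u$ and from $\bar u$ to $u$~\cite{APT79}. Take a shortest walk
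\[
u=v_0\to v_1\to\dots\to v_r=\bar u .
\]
Its vertices are distinct, and $r\geq 2$ since $N'$ has no unit clause. Let
$0<h<r$. If $v_h$ were selected in $\{\bar v_{h-1},v_h\}$, or $\bar v_h$ in
$\{\bar v_h,v_{h+1}\}$, then $\{\bar v_{h-1},v_{h+1}\}$ would be an admissible
resolvent, and the walk could be shortened. So neither is selected. If $r\geq3$,
the clause $\{\bar v_1,v_2\}$ then has no selected literal, which is impossible.

Hence $r=2$. With $v=v_1$, the set $N'$ contains $\{\bar u,v\}$ and
$\{\bar u,\bar v\}$, and $\bar u$ is selected in both. In the same way it
contains $\{u,w\}$ and $\{u,\bar w\}$ for some $w$. If $w$ is $v$ or $\bar v$,
then resolving $\{\bar u,v\}$ with $\{u,v\}$ gives a unit clause. Otherwise,
resolving upon $\bar u$ puts all four clauses
\[
\{v,w\},\quad\{v,\bar w\},\quad\{\bar v,w\},\quad\{\bar v,\bar w\}
\]
into $N'$. Resolving the first upon its selected literal with the second or the
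third then gives a unit clause. Either way we have a contradiction.
\end{proof}

\end{document}
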